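\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\hb}{\hat b}
\newcommand{\ub}{\bar u}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\geff}{g_{\mathrm{eff}}}

\begin{document}
\begin{frontmatter}

\title{The thermo-magnetic quark-gluon vertex and coupling at arbitrary field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop quark-gluon vertex is computed for arbitrary temperature, magnetic
field, quark mass and Euclidean momenta, with neither the Hard Thermal Loop nor
the lowest Landau level approximation. In the background Feynman gauge it obeys
an exact QED-like Ward identity. The Schwinger phase contributes already at first
order in the field, and the $T/m$ singularity of earlier weak field results is
absent. From the vertex we extract the on-shell coupling of the lightest quark
screening mode to a static color potential, whose field dependence is gauge
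independent. We prove that, for massless quarks and any number of colors, this
coupling is strictly increasing for all $|qB|/T^2>0$. Its total rise is
$g\alpha_s(C_F+C_A)/2\pi$, and its weak and strong field limits are obtained in
closed form. The trend is opposite to the one inferred from the Hard Thermal Loop
vertex, which has been used as support for inverse magnetic catalysis.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{I}

Lattice simulations show that a magnetic field lowers the temperature of the QCD
crossover~\cite{Bali}. One proposed explanation for this {\it inverse magnetic
catalysis} is that the field weakens the interaction between quarks and gluons.

Ayala, Cobos-Mart\'{\i}nez, Loewe, Tejeda-Yeomans and Zamora~\cite{source,original}
examined this possibility by computing the quark-gluon vertex at first order in
$qB$, in the Hard Thermal Loop (HTL) approximation. Their correction is
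proportional to $qB\,[\ln 2-\pi T/(2m)]$, with the quark mass $m$ serving as an
infrared regulator. Replacing $m$ by the thermal mass, they obtained a coupling
that decreases with the field. The calculation was extended to finite density and
to the four-point vertex by Haque~\cite{Haque}, and the same singular coefficient
appears in weak field thermodynamics, as reviewed in Ref.~\cite{review}. At zero
temperature the vertex has been studied for weak fields~\cite{Ayala16}, in the
lowest Landau level (LLL) approximation~\cite{Fernandez,Fraga} and, recently, for
arbitrary fields in QED~\cite{Ayala26}. At finite temperature, results for
arbitrary fields exist for the fermion self-energy~\cite{Elmfors,Ghosh}. To our
knowledge there is no such result for the vertex.

Here we obtain the complete one-loop vertex for any $T$, $qB$ and $m$. It contains
a contribution from the Schwinger phase that was left out in
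Refs.~\cite{source,original}, and it needs no quark mass as a regulator. Since an
off-shell vertex depends on the gauge, we then define the coupling at the pole of
the propagator that controls quark screening along the field, and determine its
behavior for all field strengths. The closest precedents for this second step are
the thermal LLL self-energy of Elmfors, Persson and Skagerstam~\cite{Elmfors} and
the $B=0$ screening pole of Laine and Veps\"al\"ainen~\cite{Laine}. The dependence
of the pole on a color potential, the monotonicity of the resulting coupling and
its limiting forms are the new elements.

\section{Quark propagator and phase factor in a magnetized medium}\label{II}

We work in Euclidean space with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. The
field points along the third axis, oriented so that $b\equiv qB>0$. The labels
$\parallel$ and $\perp$ refer to the components $(0,3)$ and $(1,2)$, and
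$p\wedge k=p_1k_2-p_2k_1$. We write $\int_K=T\sum_n\int d^3k/(2\pi)^3$ and
$\Delta(K)=1/K^2$. The kinetic momentum $\Pi_\mu=-i\partial_\mu-qA_\mu$ satisfies
\begin{equation}
[\Pi_1,\Pi_2]=ib,\qquad \slashed\Pi^2=\Pi^2-b\sigma,\qquad
\sigma=-i\gamma_1\gamma_2 .
\end{equation}
Given a function $f(k)$, the symmetrically ordered operator $f(\Pi)$ has the kernel
\begin{equation}
f(x,y)=\Phi(x,y)\int_k e^{ik\cdot(x-y)}f(k),\qquad
\Phi(x,y)=\exp\Big(iq\int_y^x d\xi\cdot A\Big),
\label{kernel}
\end{equation}
with the line integral taken along the straight segment. For the propagator
$(i\slashed\Pi+m)^{-1}$ this function is~\cite{Schwinger}
\begin{equation}
S(k)=\int_0^\infty ds\,
\Big[(m-i\slashed k_\parallel)(1+\sigma t)-i\slashed k_\perp(1-t^2)\Big]
e^{-s(k_\parallel^2+m^2)-\lambda k_\perp^2},
\qquad t=\tanh bs,\quad \lambda=\frac tb .
\label{S}
\end{equation}

Two diagrams contribute to the vertex. The external gluon is attached to the
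internal quark in diagram (a) and to the internal gluon in diagram (b). The latter
carries the phase $\Phi(x,y)$, whereas the former carries $\Phi(x,z)\Phi(z,y)$.
These two phases are identified in Ref.~\cite{original}. They differ, however, by
the magnetic flux through the triangle $xzy$, just as for a closed loop of three
propagators~\cite{Chyi}. The flux is gauge invariant, so it cannot be removed from
both diagrams at once.

We factor out $\Phi(x,y)$ from both diagrams. The flux is then accounted for by
the rule that a product of symmetrically ordered operators corresponds to the
Moyal product~\cite{Moyal}
\begin{equation}
f\star f'=f\,\exp\Big(\frac{ib}{2}\,
\overleftarrow{\partial}_k\wedge\overrightarrow{\partial}_k\Big)f' ,
\label{star}
\end{equation}
whose role in magnetic backgrounds is well known~\cite{Gorbar}. In particular,
$S\star(i\slashed k+m)=(i\slashed k+m)\star S=1$. We need the product of two
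Gaussians in the transverse vectors $p=k+{\rm const}$ and $p'=k+{\rm const}'$.
Fourier transforming the second factor and using
$f\star e^{i\xi\cdot k}=f(k_1-b\xi_2/2,\,k_2+b\xi_1/2)\,e^{i\xi\cdot k}$ leaves a
Gaussian integral over $\xi$, which gives
\begin{equation}
e^{-\lambda_1p^2}\star e^{-\lambda_2p'^2}=
\frac{1}{1+b^2\lambda_1\lambda_2}
\exp\left[-\frac{\lambda_1p^2+\lambda_2p'^2-2ib\lambda_1\lambda_2\,p\wedge p'}
{1+b^2\lambda_1\lambda_2}\right].
\label{gauss}
\end{equation}

\section{QCD vertex at finite temperature with a magnetic field of arbitrary strength}
\label{III}

We introduce the external gluon as a background~\cite{Abbott}, through
$\Pi_\mu\to\Pi_\mu+a_\mu$, where $a_\mu=\varepsilon_\mu t^ce^{iQ\cdot x}$ includes
the factor $g$. The vertex is the linear response of the inverse quark propagator,
which we write as
\begin{equation}
i\,t^c\varepsilon_\mu\,e^{iQ\cdot x/2}\,(\gamma_\mu+\delta\Gamma_\mu)\,
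e^{iQ\cdot x/2}.
\end{equation}
The operator $\delta\Gamma_\mu$ corresponds, through Eq.~(\ref{kernel}), to a
function of $P$. We express it in terms of $P_{1,2}=P\pm Q/2$, whose frequencies
are fermionic. Without the background, the self-energy is
\begin{equation}
\Sigma(P)=g^2C_F\int_K\Delta(K)\,\gamma_\nu S(P-K)\gamma_\nu ,
\label{Sigma}
\end{equation}
where $C_F=(N^2-1)/2N$. We also use $C_A=N$.

The inverse gluon propagator in the background Feynman gauge is
$-{\cal D}^2\delta_{\nu\rho}-2[{\cal D}_\nu,{\cal D}_\rho]$, with
${\cal D}=\partial+ia$ in the adjoint representation. In the ordinary Feynman
gauge one adds ${\cal D}_\nu{\cal D}_\rho-\partial_\nu\partial_\rho$. The term
linear in $a$, for gluon momenta $K_1=K_2+Q$, is
\begin{equation}
V_{\mu\nu\rho}(K_1,K_2)=(K_1+K_2)_\mu\delta_{\nu\rho}
+2(Q_\nu\delta_{\mu\rho}-Q_\rho\delta_{\mu\nu})
-\zeta\,(K_{1\nu}\delta_{\mu\rho}+K_{2\rho}\delta_{\mu\nu}),
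\end{equation}
with $\zeta=0$ in the first gauge and $\zeta=1$ in the second. We vary the quark
and gluon lines of the self-energy and use
$e^{iK\cdot x}f(\Pi)e^{-iK\cdot x}=f(\Pi-K)$. This gives
\begin{align}
\delta\Gamma^{\rm(a)}_\mu&=-g^2\Big(C_F-\frac{C_A}{2}\Big)\int_K\Delta(K)\,
\gamma_\nu\big[S(P_1-K)\gamma_\mu\star S(P_2-K)\big]\gamma_\nu ,\label{a}\\
\delta\Gamma^{\rm(b)}_\mu&=ig^2\frac{C_A}{2}\int_K\Delta(K+Q)\Delta(K)\,
\gamma_\nu S(P_2-K)\gamma_\rho\,V_{\mu\nu\rho}(K+Q,K).\label{b}
\end{align}

Both loop integrals can be done. Assign to line $i=1,2,3$ a proper time $s_i$ and
a momentum $X_i-K$. Put $\lambda_i=\tanh(bs_i)/b$ for a quark line and
$\lambda_i=s_i$ for a gluon line. The assignments are
\begin{center}
\begin{tabular}{cccc}
diagram & lines $1,2,3$ & $(X_1,X_2,X_3)$ & $b'$\\ \hline
(a) & quark, quark, gluon & $(P_1,P_2,0)$ & $b$\\
(b) & gluon, gluon, quark & $(-Q,0,P_2)$ & $0$
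\end{tabular}
\end{center}
Leaving aside the numerators and the mass factors, the integrand is a Gaussian in
$K$, by Eq.~(\ref{gauss}). We complete the square and apply Poisson summation to
the Matsubara sum. With $X_{ij}=X_i-X_j$, the result is
\begin{equation}
F=\frac{\vartheta}{16\pi^2\tau\Lambda}\exp\Bigg\{
-\frac1\tau\sum_{i<j}s_is_jX_{ij\parallel}^2
-\frac1\Lambda\Big[\sum_{i<j}\lambda_i\lambda_jX_{ij\perp}^2
-2ib'\lambda_1\lambda_2\lambda_3\,X_{13}\wedge X_{23}\Big]\Bigg\},
\label{F}
\end{equation}
where
\begin{equation}
\tau=\sum_is_i,\qquad
\Lambda=\sum_i\lambda_i+b'^2\lambda_1\lambda_2\lambda_3,\qquad
\vartheta=\sum_{l=-\infty}^{\infty}e^{-l^2/(4\tau T^2)}
\cos\Big(\frac{l}{\tau T}\sum_is_iX_{i0}\Big).
\end{equation}
The numerators are generated by the derivatives $\partial_i=\partial/\partial X_i$,
which commute with the Moyal product. For a quark line, Eq.~(\ref{S}) gives the
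operator
\begin{equation}
{\cal N}_i=e^{-s_im^2}\left[\Big(m+\frac{i\slashed\partial_{i\parallel}}{2s_i}\Big)
(1+\sigma t_i)+(1-t_i^2)\frac{i\slashed\partial_{i\perp}}{2\lambda_i}\right],
\qquad t_i=\tanh bs_i .
\end{equation}
The complete one-loop correction is therefore the sum of
\begin{align}
\delta\Gamma^{\rm(a)}_\mu&=-g^2\Big(C_F-\frac{C_A}{2}\Big)\int_0^\infty d^3s\;
\gamma_\nu{\cal N}_1\gamma_\mu{\cal N}_2\gamma_\nu\,F,\nonumber\\
\delta\Gamma^{\rm(b)}_\mu&=ig^2\frac{C_A}{2}\int_0^\infty d^3s\;
\gamma_\nu{\cal N}_3\gamma_\rho\,
V_{\mu\nu\rho}\Big(\frac{\partial_1}{2s_1},\frac{\partial_2}{2s_2}\Big)F .
\label{vertex}
\end{align}
The $X_i$ take their tabulated values after the differentiation. The logarithmic
divergence at $\tau\to0$ is that of the vacuum vertex. Subtracting the integrand
at $T=b=0$ leaves the finite thermo-magnetic part.

Let us now set $\zeta=0$ and contract the vertex with $Q_\mu$. In Eq.~(\ref{a})
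we write $i\slashed Q$ as the difference of the two inverse propagators, so that
\begin{equation}
S(P_1-K)\,i\slashed Q\star S(P_2-K)=S(P_2-K)-S(P_1-K).
\end{equation}
In Eq.~(\ref{b}) we use $Q_\mu V_{\mu\nu\rho}=(K_1^2-K_2^2)\delta_{\nu\rho}$ and
shift $K$ in one of the two terms, in dimensional regularization. Each diagram
then gives $[\Sigma(P_1)-\Sigma(P_2)]/C_F$ times its own color factor, and
\begin{equation}
i(P_1-P_2)\cdot\delta\Gamma(P_1,P_2)=\Sigma(P_1)-\Sigma(P_2).
\label{Ward}
\end{equation}
This identity is familiar in vacuum from the pinch technique and the background
field method~\cite{Cornwall,Denner}. It holds here for all $T$, $b$, $m$ and
momenta, with no term neglected.

We can now compare with the weak field HTL result. Every quark denominator in the
expansion of Eqs.~(\ref{a}) and (\ref{b}) in powers of $b$ is at least
$(\pi T)^2$. For $Q\neq0$, the gluon singularities are integrable in three
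dimensions. Thus, for either value of $\zeta$, the coefficient of $b$ is finite
at $m=0$.

This coefficient can be given explicitly for massless quarks at rest,
$P_1=P_2=(p_0,\vec 0)$, with $\zeta=0$. This is the Euclidean counterpart of the
configuration used in Ref.~\cite{source}. Put $R=P-K$. The first order propagator
is $S^{(1)}=-ib\sigma\slashed R_\parallel/R^4$. After the angular average, the
part of $S\gamma_0\star S$ linear in $b$ is
\begin{equation}
(2+1)\,b\,\sigma\gamma_0\,\frac{\vec k^2/3-R_0^2}{R^6}.
\label{third}
\end{equation}
The 2 comes from the insertions of $S^{(1)}$, and the 1 from the first order term
of Eq.~(\ref{star}). The sum equals the average of $i\partial S^{(1)}/\partial R_0$,
as Eq.~(\ref{Ward}) requires. The phase factor therefore supplies one third of
diagram (a) in this configuration.

Next we use $\gamma_\nu\sigma\gamma_0\gamma_\nu=2\sigma\gamma_0$, together with
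\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\frac{1}{K^2R^4}=\frac{1}{8\pi|R_0|(|K_0|+|R_0|)^2}
\end{equation}
and its derivatives with respect to $R_0$ and $K_0$. We find
\begin{equation}
\delta\Gamma_0^{(1)}=\frac{g^2b\,T}{2\pi}\,\sigma\gamma_0\sum_{K_0}
\frac{C_F-\frac12C_A+\frac12C_A\,\sgn(K_0)\,\sgn(R_0)}{(|K_0|+|R_0|)^3}.
\end{equation}
Here $\sgn(0)=0$, because the three-gluon vertex is proportional to $K_0$. For
$p_0=(2l+1)\pi T>0$, the $l+1$ frequencies with $0\le K_0<p_0$ have
$|K_0|+|R_0|=p_0$. The remaining ones have $K_0R_0<0$ and give each of the values
$p_0+2\pi jT$, $j\ge1$, once. Hence
\begin{equation}
\delta\Gamma_0^{(1)}=\frac{g^2b}{4\pi}\,\sigma\gamma_0\left\{\frac{C_F}{\pi p_0^2}
+(C_F-C_A)\,T\Bigg[\frac1{p_0^3}+\sum_{j=1}^\infty\frac{2}{(p_0+2\pi jT)^3}\Bigg]
\right\}.
\label{rest}
\end{equation}
The leading high temperature term is $(C_F-C_A)T/p_0^3$, in place of the
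$C_FT/(mp_0^2)$ of Ref.~\cite{source}. The latter term arises in
Ref.~\cite{original} when the quark mass is inserted into the Bose-Einstein
distribution after expanding in the external momenta. The resulting integral is
dominated by $k\sim m$, where that expansion fails for small $m$.

\section{Thermo-magnetic QCD coupling}\label{IV}

Equation~(\ref{rest}) is an off-shell quantity, so it does not by itself define a
coupling. We go on shell as follows. Take $m=0$ and a constant color potential
$a_0={\rm diag}(a_1,\dots,a_N)$, with $\sum_ia_i=0$. The quark mode that propagates
farthest along the field has the lowest Matsubara frequency and lies in the LLL.
For color $i$ it has a pole at $P_3=iM_i$, with $M_i=\pi T+a_i$ at tree level. We
define $\geff$ by
\begin{equation}
M_i=M+\frac{\geff}{g}\,a_i+o(a).
\label{def}
\end{equation}
Since the vertex is the response of the inverse propagator to the background,
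$\geff/g$ is the on-shell value of $\gamma_0+\delta\Gamma_0$ at $Q=0$, multiplied
by the residue of the pole. Only the external quark is in the LLL, and all levels
are kept in the loop. As in Ref.~\cite{Laine}, $M$ and $\geff$ are the
coefficients that the unresummed loop supplies to the static effective theory.

In the loop, a quark of color $i$ turns into one of color $j$ and a gluon of
frequency $K_0=2\pi nT+a$, with $a=a_i-a_j$. Let $\hat\Sigma(a)$ be this loop
without its color factor. The Fierz identity gives
\begin{equation}
\Sigma_i=\frac12\sum_j\hat\Sigma(a_i-a_j)-\frac1{2N}\hat\Sigma(0).
\label{color}
\end{equation}

We first show that the field dependence of $\geff$ is gauge independent. In a
general background covariant gauge, the gluon propagator has the additional term
$-(1-\xi)K_\nu K_\rho\Delta^2(K)$. Following Rebhan~\cite{Rebhan}, we keep an
infrared regulator, $\Delta=1/(K^2+m_g^2)$, until after going on shell. Let $S$
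and $S_K$ be the propagators of the external and internal quarks, as operators.
Since $i\slashed K=S^{-1}-S_K^{-1}$,
\begin{equation}
\slashed KS_K\slashed K=-S^{-1}S_KS^{-1}+S^{-1}+i\slashed K .
\end{equation}
The loop threshold lies at or above
$|P_0-K_0|+(K_0^2+m_g^2)^{1/2}>P_0$. The loop integral is thus regular at the
pole, and the first two terms do not move it. The third contributes
$-(1-\xi)g^2i\gamma_0\int_KK_0\Delta^2(K)$, which does not depend on $b$. It is
the known gauge dependent renormalization of the background
potential~\cite{Belyaev}.

Consequently, $\geff(b_1)/\geff(b_2)$ is independent of $\xi$ at order $g^2$. This
ratio compares two flavors of different electric charge in the same plasma, so it
is also independent of the normalization of the gluon field. We now set $\xi=1$.

The LLL has $\sigma=1$ and $\Pi_\perp^2=b$. In
$\gamma_\nu S_K\gamma_\nu$, the term with $\slashed\Pi_\perp$ flips the spin and
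has no LLL matrix element. The longitudinal values of $\nu$ drop out because
$\gamma_\alpha\slashed R_\parallel\gamma_\alpha=0$ when $\alpha$ runs over $0,3$.
The transverse values select an internal quark with $\sigma=-1$, so that
\begin{equation}
\hat\Sigma=2ig^2\int_K\Delta(K)\left\langle
\frac{(\slashed P-\slashed K)_\parallel}{(P-K)_\parallel^2+(\Pi-K)_\perp^2+b}
\right\rangle_{\rm LLL}.
\end{equation}
A displaced LLL state is a coherent state with mean level $K_\perp^2/2b$.
Therefore
\begin{equation}
\big\langle e^{-s[(\Pi-K)_\perp^2+b]}\big\rangle_{\rm LLL}
=\exp\Big[-2bs-\frac{K_\perp^2}{2b}\big(1-e^{-2bs}\big)\Big].
\end{equation}

From here on we use units where $\pi T=1$, and write $\hb=b/(\pi T)^2$ and
$p=P_0=1+a_i$. We give the quark the proper time $\tau u$ and the gluon the proper
time $\tau\ub$, with $\ub=1-u$. The Gaussian integrals over $\vec k$ yield
\begin{equation}
\hat\Sigma=\frac{i\alpha_s}{\pi^{3/2}}\int_0^\infty\frac{d\tau}{\sqrt\tau}
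\int_0^1du\;w\,e^{-\tau u\ub P_\parallel^2}
\Big[\ub\,\slashed P_\parallel\,\theta(up-a,\tau)+\gamma_0\,\varphi(up-a,\tau)\Big].
\label{LLL}
\end{equation}
The temperature enters through $\theta(x,\tau)=\sum_ne^{-\tau(x-2n)^2}$ and
\begin{equation}
\varphi(x,\tau)=-\frac{\partial_x\theta}{2\tau}=\sum_n(x-2n)e^{-\tau(x-2n)^2}
=\frac{\pi^{3/2}}{2\tau^{3/2}}\sum_{l\ge1}l\,e^{-\pi^2l^2/4\tau}\sin\pi lx .
\label{phi}
\end{equation}
The field enters through
\begin{equation}
w=\frac{e^{-z}}{D},\qquad z=2\hb\tau u,\qquad D=\ub+uf=1-uh,\qquad
f=1-h=\frac{1-e^{-z}}{z}.
\end{equation}
Since $1/w=\ub e^z+(e^z-1)/(2\hb\tau)$, differentiation at fixed $\tau$ gives
\begin{equation}
-\partial_uw=\frac zu\,\frac{\ub\,e^{-z}}{D^2}\ge0 .
\label{dw}
\end{equation}

The first term in Eq.~(\ref{LLL}) renormalizes the quark field. The second, taken
at $P_\parallel^2=0$, shifts the pole by $(\alpha_s/\pi){\cal E}(p,a)$, where
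\begin{equation}
{\cal E}(p,a)=\frac1{\sqrt\pi}\int_0^\infty\frac{d\tau}{\sqrt\tau}
\int_0^1du\;w\,\varphi(up-a,\tau).
\end{equation}
By Eq.~(\ref{phi}), $\varphi$ and $\partial_x\varphi$ are uniformly bounded and are
exponentially small as $\tau\to0$. Also, $D\ge f$ implies $w\le z/(e^z-1)$, so that
$\int_0^1w\,du\le\pi^2/(12\hb\tau)$. For $\hb>0$ we may therefore differentiate
under the integral sign. The same bounds allow us to remove the regulator, which
only adds a factor $e^{-m_g^2\tau\ub}$.

Equation~(\ref{color}), with $\sum_j(a_i-a_j)=Na_i$, now gives
\begin{equation}
\frac{\geff}{g}=1+\frac{\alpha_s}{\pi}
\Big(C_F\,\partial_p{\cal E}+\frac{C_A}{2}\,\partial_a{\cal E}\Big)_{p=1,\,a=0}.
\end{equation}
Both derivatives can be integrated by parts in $u$, because
$\varphi(0,\tau)=\varphi(1,\tau)=0$. Define
\begin{equation}
I[k]=\frac1{\sqrt\pi}\int_0^\infty\frac{d\tau}{\sqrt\tau}\int_0^1du\,
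\varphi(u,\tau)\,k,\qquad
E=I[w],\quad H=I[-\partial_uw],\quad J=I[-u\,\partial_uw].
\end{equation}
Then $\partial_p{\cal E}=J-E$ and $\partial_a{\cal E}=-H$, and we arrive at
\begin{equation}
\geff=g\Big[1-\frac{\alpha_s}{\pi}G(\hb)\Big],\qquad
G=C_F(E-J)+\frac{C_A}{2}H,\qquad
M=\pi T+\alpha_sC_FT\,E .
\label{geff}
\end{equation}
As a check, the Fourier series in Eq.~(\ref{phi}) gives
$I[1]=\sum_{l\ {\rm odd}}4/(\pi l)^2=1/2$. At $B=0$ we thus recover
$M=\pi T+g^2C_FT/8\pi$, the result of Ref.~\cite{Laine}.

We now prove that $G$ is positive and strictly decreasing for all $\hb>0$ and
$N\ge2$. The proof has three steps.

{\it The thermal weight.} Put $v=u\sqrt\tau$ and
$\chi(v,u)=\sqrt\tau\,\varphi(u,\tau)$. We claim that, for $0<u<1$, $\chi$ is
positive and decreases with $u$ at fixed $v$.

By Jacobi's product formula, $\theta(x,\tau)$ is a positive multiple of
$\prod_{n\ge1}(1+2\rho^{2n-1}\cos\pi x+\rho^{4n-2})$, with $\rho=e^{-\pi^2/4\tau}$.
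Each factor is positive and decreasing on $0<x<1$, so $\varphi>0$ there. Next,
consider
\begin{equation}
\chi_\ell(x,t)=t^{-3/2}\sum_n(x-n\ell)\,e^{-(x-n\ell)^2/t},
\qquad\mbox{so that}\quad \chi(v,u)=\chi_{2v/u}(v,1).
\end{equation}
This function solves $4\partial_t\chi_\ell=\partial_x^2\chi_\ell$. It vanishes at
$x=0$ and $x=\ell/2$, and by the preceding argument it is positive in between. For
$\ell'>\ell$, the $n=0$ terms cancel in $\chi_{\ell'}-\chi_\ell$. On
$0\le x\le\ell/2$ this difference is therefore a continuous solution of the heat
equation with zero initial data. It vanishes at $x=0$ and is positive at
$x=\ell/2$. By the maximum principle it is positive inside, which proves the claim.

{\it The magnetic weight.} Let $c=1/(N^2-1)$, so that $C_A/2=(1+c)C_F$ and
$0<c\le1/3$. Then
\begin{equation}
G=C_F\,I\big[w-(\ub+c)\,\partial_uw\big].
\end{equation}
Put $r=\ub/D$. Using Eq.~(\ref{dw}) and $1/D=1+uh/D$, we split the kernel into two
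positive parts,
\begin{equation}
u\big[w-(\ub+c)\,\partial_uw\big]=W_1+W_2,\qquad
W_1=uw\,(1+c\,zhr),\qquad W_2=ze^{-z}\,r(r+c),
\label{split}
\end{equation}
which we regard as functions of $z$ and $u$. Since $r=\ub/(\ub+uf)$, $W_2$
decreases with $u$ at fixed $z$.

We now show that $W_1$ decreases with $z$ at fixed $u$. From
$f=\int_0^1e^{-zx}dx$ and $h'=\int_0^1xe^{-zx}dx$ we have $0<h'\le f/2$. Since
$uf/D=1-r$, the quantity $\kappa=uh'/D$ obeys $\kappa\le(1-r)/2$. Furthermore,
$\partial_zr=\kappa r$ and $(zh)'=1-e^{-z}\le1$. Hence
\begin{equation}
\partial_z\ln W_1=-1+\kappa+\frac{c\,r\,[(zh)'+zh\,\kappa]}{1+c\,zhr}
\le-1+2\kappa+cr\le-(1-c)\,r<0 .
\end{equation}

{\it The field dependence.} We have $z=2\hb v^2/u$. We integrate $W_1$ over $(v,u)$
and $W_2$ over $(v,z)$, which gives
\begin{equation}
\frac{G}{C_F}=\frac2{\sqrt\pi}\int_0^\infty\frac{dv}{v}\left\{
\int_0^1\frac{du}{u}\,\big[\chi W_1\big]_{z=2\hb v^2/u}
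+\int_{2\hb v^2}^\infty\frac{dz}{z}\,\big[\chi W_2\big]_{u=2\hb v^2/z}\right\}.
\label{mono}
\end{equation}
Both integrands are positive. Let $\hb$ grow. In the first integral, $z$ grows at
fixed $(v,u)$, so $W_1$ strictly decreases while $\chi$ is unchanged. In the
second, $u$ grows at fixed $(v,z)$, so both $\chi$ and $W_2$ decrease, and the
domain shrinks. Therefore $G$ is strictly decreasing, as was to be shown.

As $\hb\to0^+$, monotone convergence applies to Eq.~(\ref{mono}). The first term
tends to $I[1]=1/2$. In the second, $\chi\to ve^{-v^2}$ and $r\to1$, so it tends to
$1+c$. Thus $G(0^+)=(C_F+C_A)/2$. We show in Sec.~\ref{V} that $G(\infty)=0$. It
follows that, for $0<b_1<b_2$,
\begin{equation}
g\Big[1-\frac{\alpha_s}{2\pi}(C_F+C_A)\Big]<\geff(b_1)<\geff(b_2)<g ,
\label{main}
\end{equation}
and both outer bounds are sharp. The middle inequality and the difference between
the outer bounds are gauge independent. For $N=3$ the total rise is
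$13\alpha_s/6\pi\simeq0.69\,\alpha_s$, in units of $g$. Since $w$ also decreases
with $\hb$ at fixed $(\tau,u)$, the screening mass $M$ falls strictly from its
$B=0$ value to $\pi T$.

\section{Weak and strong field limits of the coupling}\label{V}

For strong fields we trade $u$ for $z$ at fixed $\tau$, which gives
\begin{equation}
\hb H=\frac1{2\sqrt\pi}\int_0^\infty\frac{d\tau}{\tau^{3/2}}
\int_0^{2\hb\tau}dz\,\frac{\varphi(u,\tau)}{u}\,\frac{z\,\ub\,e^{-z}}{D^2},
\qquad u=\frac{z}{2\hb\tau}.
\end{equation}
The bounds $\varphi/u\le\sup_x|\partial_x\varphi|$ and $D\ge f$ allow us to take
$\hb\to\infty$ inside the integral. Using Eq.~(\ref{phi}),
\begin{equation}
\hb H\to\frac1{2\sqrt\pi}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,
\partial_x\varphi(0,\tau)=\frac4{\pi^2}\sum_{l\ge1}\frac1{l^2}=\frac23 .
\end{equation}
The integrands of $E$ and $J$ have one more power of $u$, and the same bounds show
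that they are $O(\hb^{-2})$. Therefore
\begin{equation}
\frac{\geff}{g}=1-\frac{\pi\alpha_sC_A}{3}\,\frac{T^2}{|qB|}
+o\Big(\frac{T^2}{|qB|}\Big),\qquad |qB|\gg T^2 .
\label{strong}
\end{equation}

For weak fields we cut the $u$ integral at a fixed $\eta<1/2$, expand in $\hb$, and
finally let $\eta\to0$. The equalities for the two regions below hold up to
$O(\eta\hb)$ and to terms that are $o(\hb)$ at fixed $\eta$.

For $u>\eta$, $\varphi$ decays exponentially with $\tau$, and we may use
$w\simeq1-2\hb\tau u(1-u/2)$ and $-\partial_uw\simeq2\hb\tau\ub$. The $\tau$
integral is
\begin{equation}
\frac1{\sqrt\pi}\int_0^\infty d\tau\sqrt\tau\,\varphi
=\frac12\sum_n\frac{\sgn(u-2n)}{(u-2n)^2}=-\frac12\Psi'(u),\qquad
\Psi(u)=-\frac12\Big[\psi\Big(\frac u2\Big)+\psi\Big(1-\frac u2\Big)\Big],
\end{equation}
where $\psi$ is the digamma function. We have $\Psi(\eta)\simeq1/\eta+\gamma_E$,
$\Psi(1)=\gamma_E+2\ln2$ and $\int_\eta^1\Psi\,du\simeq\ln(2/\eta)$. We also need
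\begin{equation}
c_0\equiv\int_0^1u\Psi\,du
=2\Big(\int_0^{1/2}-\int_{1/2}^1\Big)\ln\Gamma(x)\,dx
=6\ln A_G-\frac16\ln2\simeq1.377,
\end{equation}
with $A_G$ the Glaisher constant. Integrating by parts, this region contributes
\begin{align}
(E-\tfrac12)_>&=\hb\,\big[\tfrac12\gamma_E+\ln2-1+c_0-\ln(2/\eta)\big],\nonumber\\
J_>&=\hb\,\big[1-2c_0+\ln(2/\eta)\big],\nonumber\\
H_>&=\hb\,\big[1/\eta+\gamma_E-1-\ln(2/\eta)\big],
\end{align}
where $E-\frac12=I[w-1]$.

For $u<\eta$, we may replace $\varphi$ by its $n=0$ term $ue^{-\tau u^2}$. The
remainder is $O(ue^{-\tau})$ and contributes $O(\eta^2\hb)$. We may also replace
the kernels of $E-\frac12$, $J$ and $H$ by $e^{-z}-1$, $ze^{-z}$ and
$(z/u)e^{-z}(1-u+2uh)$, respectively. The errors in the kernels are $O(zu)$ and
contribute $O(\eta\hb)$. We obtain
\begin{align}
(E-\tfrac12)_<&=\int_0^\eta du\,\Big[\sqrt{\frac{u}{u+2\hb}}-1\Big]
=\hb\,\big[1-\ln(2\eta/\hb)\big],\nonumber\\
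J_<&=\int_0^\eta du\,\frac{\hb\sqrt u}{(u+2\hb)^{3/2}}
=\hb\,\big[\ln(2\eta/\hb)-2\big],\nonumber\\
H_<&=\sqrt{\frac{\eta}{\eta+2\hb}}-J_<+2\hb\int_0^\infty dz\,\frac{h\,e^{-z}}{z}
=1-\frac{\hb}{\eta}-J_<+2\hb\,(2\ln2-1).
\end{align}
The term containing $h$ was evaluated in the variables $(v,z)$, using
$h/z=\int_0^1(1-x)e^{-zx}dx$.

The dependence on $\eta$ cancels between the two regions. With
$L=\ln(\pi^2T^2/|qB|)$, and up to $o(\hb)$,
\begin{align}
E&=\tfrac12-\hb\,\big(L+\ln2-\tfrac12\gamma_E-c_0\big),\nonumber\\
J&=\hb\,\big(L+2\ln2-1-2c_0\big),\nonumber\\
H&=1-\hb\,\big(L+1-\gamma_E-2\ln2\big).
\end{align}
The weak field coupling is then
\begin{equation}
\frac{\geff}{g}=1-\frac{\alpha_s}{2\pi}(C_F+C_A)
+\frac{\alpha_s|qB|}{\pi^3T^2}\Big[C_F\,(2L+c_F)+\frac{C_A}{2}\,(L+c_A)\Big]
+o\Big(\frac{|qB|}{T^2}\Big),
\label{weak}
\end{equation}
where $c_F=3\ln2-1-\frac12\gamma_E-3c_0\simeq-3.34$ and
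$c_A=1-\gamma_E-2\ln2\simeq-0.96$. The field dependence is enhanced by a logarithm
of $T^2/|qB|$, and not by $T/m$.

Note that the limit $\hb\to0^+$ does not commute with the removal of the infrared
regulator. If $m_g$ is kept, and both $m_g$ and $\hb$ are small, the leading term
of $H$ is
\begin{equation}
\int_0^\infty du\,\frac{\hb\,u}{(u^2+2\hb u+m_g^2)^{3/2}}=\frac{\hb}{\hb+m_g}.
\label{cross}
\end{equation}
Setting $B=0$ first thus gives $H=0$ and
$\geff=g(1-\alpha_sC_F/2\pi)=g[1-m_f^2/(\pi T)^2]$, with $m_f^2=g^2C_FT^2/8$. This
is the purely thermal coupling of Ref.~\cite{source}, with $p_0=\pi T$ instead of
$T$. It lies above the $\hb\to0^+$ value by $g\alpha_sC_A/2\pi$. The step between
the two values takes place when the cyclotron frequency $|qB|/\pi T$ crosses the
infrared scale. In the plasma that scale is set by screening, so the region
$|qB|\lesssim gT^2$ requires a resummation, which we have not performed.

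\section{Summary and Conclusions}\label{VI}

We have obtained the one-loop quark-gluon vertex, Eq.~(\ref{vertex}), for arbitrary
temperature, magnetic field, quark mass and Euclidean momenta. Once the flux
carried by the Schwinger phases is included, the background gauge vertex satisfies
the Ward identity exactly. Its first order term in the field is finite for
massless quarks and is given, for quarks at rest, by Eq.~(\ref{rest}).

Evaluating the vertex at the lightest screening pole, we found the coupling in
Eq.~(\ref{geff}), whose field dependence is gauge independent. We proved that it
increases strictly with $|qB|/T^2$, between the limits given by Eqs.~(\ref{weak})
and (\ref{strong}). In a given plasma, the flavor with the larger electric charge
in absolute value therefore couples more strongly to a static color potential.

These statements are exact properties of the one-loop coefficient at any fixed
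$|qB|/T^2>0$. As an approximation to QCD, they require the Debye mass to be small
compared with both $T$ and $|qB|/T$, that is, $gT^2\ll|qB|\ll T^2/g^2$. At weak
coupling this range covers fields both below and above $T^2$. We have not treated
real-time quasiparticles, nor the region near the crossover, where perturbation
theory does not apply.

Within its range of validity, the on-shell vertex does not make the coupling
decrease as the field grows. A perturbative weakening of the static interaction
should instead be sought in the gluon propagator, whose screening mass in a
magnetic field has recently been computed through order $g^4$~\cite{Haque26}.

\end{document}
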